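# A short proof of cohomological rigidity for toric Fano manifolds of small dimension or large Picard number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, checkable by hand, that smooth toric Fano $d$-folds with $d\le4$ or Picard number at least $2d-2$ are determined up to diffeomorphism by their integral cohomology rings. The main idea is to read the twisting parameters of a whole family from the zeros and linear syzygies of its quadratic relations.

## 1. Introduction

**Theorem.** *Let $X$ and $X'$ be smooth toric Fano varieties with isomorphic graded integral cohomology rings. If their dimension $d$ and Picard number $\rho$ satisfy $d\le 4$ or $\rho\ge 2d-2$, then $X$ and $X'$ are diffeomorphic.*

**Previous work.** Higashitani, Kurimoto and Masuda [HKM] proved this except for the fourfolds $X_{50},X_{57}$ of Øbro's list. They tabulate nilpotent classes in about a hundred rings, often using Gröbner bases, and treat threefolds and large Picard numbers separately. Choi [Ch] settled the exceptional pair using strong cohomological rigidity of Bott manifolds [CHJ]. For the other fourfolds he relies on [HKM]. Rigidity is also known for several classes of projective-bundle towers [CMS, HK, HT]. It fails for general toric manifolds of dimension at least four [FGIL].

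**What is new.** The statement is that of [HKM] and [Ch] combined. The proof is simpler in three ways.

- Fourfolds are treated family by family, mostly through two counting formulas and one canonical sublattice of $H^2$. No Gröbner bases or machine computations are needed (§§2–3).
- All other dimensions follow from dimension four by cancellation (§4).
- The exceptional pair is handled by a formula in quaternions (§5).

Sections 2–4 alone prove the main theorem of [HKM]. We use no lemma of that paper and no earlier rigidity theorem. The proof remains a case analysis, and it starts from the same classifications of varieties. Besides standard toric geometry [BP], the inputs are the following.

1. The list of the 124 toric Fano fourfolds [Ba, Sa], recalled in §3. ID numbers refer to Øbro's list [Ø1], whose ray coordinates are reproduced in [HKM, §5].
2. Let $S_2,S_3$ be the toric del Pezzo surfaces with five and six rays, and let $Y_0$ be the nontrivial toric Fano $S_3$-bundle over $\mathbb P^1$. A toric Fano manifold with $d\ge5$ and $\rho\ge2d-2$ is $Y\times S_3^k$, where $Y$ is toric Fano of dimension 3 or 4, or is $Y_0\times S_2$ or $Y_0\times Y_0$. See [Ca, Ø2] and [AJP, Theorem 7 and Remark 8].
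3. A combinatorial equivalence of simple polytopes is realized by a diffeomorphism of manifolds with corners [Da, Wi].

## 2. Tools

Let $X$ be a smooth projective toric variety with rays $v_1,\dots,v_m$. Grade $A=H^*(X;\mathbb Z)$ so that $\Lambda=H^2(X;\mathbb Z)$ has degree one. We call the classes $x_i$ of the invariant divisors the *weights*. They are primitive vectors, and they generate $\Lambda$ subject to $\sum v_i\otimes x_i=0$. We have
$$A=\operatorname{Sym}\Lambda/(x_P),\qquad x_P=\prod_{i\in P}x_i,$$
where $P$ runs over the *primitive collections*, the minimal sets of rays that span no cone.

We specify $X$ by listing the $x_P$ in factored form. A power $x^2$ stands for two rays of the same weight $x$. The weights of a maximal cone multiply to the class of a point, written $1$. Ring isomorphisms preserve top-degree numbers up to a common sign.

### Signs

Call $X$ and $X'$ *sign equivalent* if there are a bijection of rays preserving primitive collections and an isomorphism $\Lambda\to\Lambda'$ matching the weights up to signs. This notion also appears in [HKM, HT].

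**Lemma 1.** *Sign equivalent manifolds are diffeomorphic.*

*Proof.* Let $\Delta=\{p:\lambda_i(p)\ge0\}$ be a moment polytope. Then $X=Z/T$, where
$$Z=\{z\in\mathbb C^m: (|z_i|^2)_i=(\lambda_i(p))_i\text{ for some }p\in\Delta\}$$
and $T=\operatorname{Hom}(\Lambda,S^1)$ acts with weights $x_i$. If $h:\Delta\to\Delta'$ is a diffeomorphism as in input 3, the functions $(\lambda_i'\circ h)/\lambda_i$ are smooth and positive. Multiplying the $z_i$ by their square roots gives an $(S^1)^m$-equivariant diffeomorphism $Z\to Z'$. So $Z$ depends only on the primitive collections. Conjugating $z_i$ changes the sign of $x_i$. ∎

### Linear syzygies

Let $\mathcal Q\subset\operatorname{Sym}^2\Lambda$ be the group of quadratic relations. The first assertion below is well known [CPS].

**Lemma 2.** *The $x_P$ are minimal generators of their ideal, so $A$ determines the number of primitive collections of each size. The kernel of $\mathcal Q\otimes\Lambda\to\operatorname{Sym}^3\Lambda$ is spanned by the tensors*
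$$x_ix_j\otimes x_k-x_ix_k\otimes x_j,\qquad \{i,j\},\{i,k\}\text{ primitive}.$$

*Proof.* The Stanley–Reisner ring is free over the polynomial ring generated by the linear relations. Its free resolution therefore stays exact when those relations are imposed. So the syzygies among the $x_P$ are generated by those among the corresponding monomials, namely $x_{P'\setminus P}\cdot x_P=x_{P\setminus P'}\cdot x_{P'}$. None has a constant coefficient, and those of degree three are the ones displayed. ∎

Contract this kernel with all integral functionals on $\mathcal Q$ to generate a sublattice $\Lambda_0\subset\Lambda$. Contract it with all functionals on $\Lambda$ to span a subspace $\mathcal Q_0\subset\mathcal Q\otimes\mathbb Q$. Both are determined by $A$, as is the subring $A_0$ generated by $\Lambda_0$.

Whenever we use these objects, the graph of primitive pairs consists of isolated edges and one further component $\Gamma$. This component is a three-edge path or the complement of a pentagon or hexagon, and no two of its weights are proportional. By Lemma 2, **$\Lambda_0$ is spanned by the weights in $\Gamma$, and $\mathcal Q_0$ by the quadrics of its edges.**

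### Counting zeros

For a field $\Bbbk$, let $\nu_\Bbbk$ be the number of common zeros of $\mathcal Q$ in the projective space of $\operatorname{Hom}(\Lambda,\Bbbk)$. This is an invariant of $A$. Write $\nu_0,\nu_2,\nu_3$ for $\Bbbk=\mathbb Q,\mathbb F_2,\mathbb F_3$.

Put $c=e_1+e_2$. The rays of $S_3$ in cyclic order are $e_1,c,e_2,-e_1,-c,-e_2$. For $S_2$, omit $-c$. Denote either list by $u_1,\dots,u_N$.

**Lemma 3.**

(a) *For $v\in\Bbbk^2$, the system $\sum y_iu_i=-v$, $\ y_iy_j=0$ for distinct nonadjacent $i,j$, has $\varphi(v)$ solutions, where*
$$\varphi(0)=1,\qquad \varphi(v)=N-\#\{i:u_i\text{ is parallel to }v\text{ over }\Bbbk\}\quad(v\ne0).$$

(b) *The system $ps=ss'=s'q=0$, $\ p+q=x$, $\ s-s'=\gamma-q$, in the unknowns $p,q,s,s'$, has $|\{0,1,\gamma\}|$ solutions if $x=1$. It has only the zero solution if $x=\gamma=0$.*

(c) *If $p,q,s,s'$ are linearly independent weights, the span of $ps,ss',s'q$ determines the set $\{\pm s,\pm s'\}$.*

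*Proof.* (a) Each adjacent pair of rays is a basis, so it supports exactly one solution. For $v\neq0$, two pairs give the same solution exactly when they share a ray parallel to $v$.

(b) Either $s=q=0$, or $s'=p=0$, or $s=s'=0$. Each case gives one solution, with $q=0,x,\gamma$ respectively. Two of these coincide exactly when their values of $q$ do.

(c) The minimal primes are $(s,q)$, $(s,s')$ and $(s',p)$. The nonzero pairwise intersections of their linear parts are the lines through $s$ and $s'$. ∎

### Fourth powers

To compute $x_i^4$ on a fourfold, we compute $x_i^3$ on the divisor $x_i$. There $x_{P\setminus i}=0$ for every primitive collection $P\ni i$. Usually this divisor is a $\mathbb P^2$-bundle over $\mathbb P^1$, with $t^2=x^2(x-nt)=0$ and $x^2t=1$, so that
$$(ax+kt)^3=a^2(an+3k).\tag{1}$$
Note also that on a fourfold $\mathbb P^1\times Y$, the fourth power of every element of $\Lambda$ is divisible by $4$.

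## 3. Fourfolds

**Proposition 4.** *Two toric Fano fourfolds with isomorphic rings are sign equivalent, unless they are $X_{50}$ and $X_{57}$.*

The classification has the following families, named by Batyrev's letters.

| Family | B | C | D | L | H | K | Q | U | R | E | I | G | J | Z | M |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\rho$ | 2|2|3|4|4|5|5|6|5|3|4|3|4|4|4|
| Primitive pairs |1|0|2|4|5|9|7|11|6|3|4|1|3|2|3|
| Primitive triples |0|2|1|0|1|1|0|0|5|0|2|4|6|8|4|
| Members |5|4|19|13|10|4|17|8|3|3|15|6|2|2|5|

Each of the other eight fourfolds is singled out by $\rho$ and its numbers of pairs and triples. They are $\mathbb P^4$, the three products $S_i\times S_j$, and IDs 52, 54, 62, 63. By Lemma 2 we may therefore work within one family.

The parameter lists below restate the classification in terms of weights. To obtain them from the rays, solve $\sum v_i\otimes x_i=0$.

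### 3.1. Polygons: H, K, Q, U, R

Here there are weights $y_1,\dots,y_N$ satisfying the quadrics of Lemma 3(a) and a linear relation $\sum u_i\otimes y_i=-w$. In the first four families, $X$ is an $S_2$- or $S_3$-bundle over a surface $B$, with twist $w\in\mathbb Z^2\otimes H^2(B)$.

**H and K.** The base is $\mathbb P^2$, with relation $x^3$. The twist is $w=v\otimes x$, where $v$ is a sum of at most two rays of one cone, repetition allowed. Negating $x$ shows that $v$ and $-v$ give sign equivalent manifolds. By Lemma 3(a), $\nu_\Bbbk=\varphi(v)$. This separates all the choices of $v$ up to sign and symmetry:

| $v$ | $0$ | $e_1$ | $2e_1$ | $e_1+c$ | $c$ | $2c$ | $e_1-e_2$ |
|---|---|---|---|---|---|---|---|
| $S_2$: $\nu_0,\nu_2$ | 1, 1 | 3, 3 | 3, 1 | 5, 3 | 4, 4 | 4, 1 | 5, 4 |
| $S_3$: $\nu_0,\nu_2$ | 1, 1 | 4, 4 | 4, 1 | 6, 4 | | | |

**Q and U.** Either $B=\mathbb P^1\times\mathbb P^1$, with relations $t^2,t'^2$ and $w=v\otimes t+v'\otimes t'$, or $B$ is the Hirzebruch surface $F_1$, with relations $t^2,h(h-t)$ and $w=v\otimes h$. Each of $v,v'$ is zero or a ray. Their signs do not matter, since we may negate generators of the base.

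The group $\Lambda/\Lambda_0$ is $H^2(B)$ modulo the two coordinates of $w$. So $A$ determines the rank of $w$.

*Rank 0.* The ring $A/(\Lambda_0)=H^*(B)$ determines $B$ by the parity of its intersection form.

*Rank 1.* We may take $w=v\otimes\gamma$ with $\gamma=t$, $h$ or $t+t'$. Here $v=e_1$ or, for $S_2$ only, $v=c$. Modulo $\gamma$, the polygon quadrics present the ring of the fibre. Hence $1$, the $y_i$ and $y_1y_2$ generate $A_0$ as a $\mathbb Z[\gamma]$-module. Since $\gamma^3=0$, the degree-four part of $A_0$ is generated by $\gamma^2y_1y_2$, which is $0$, $1$ or $2$ respectively. This determines $(B,\gamma)$. For $S_2$, the zero set of $\mathcal Q_0$ has $\varphi(v)=3$ or $4$ irreducible components, which determines $v$.

*Rank 2.* For $S_3$ there is one choice up to signs and symmetry. For $S_2$ there are two, with coordinates $w=(\alpha,\beta)=(t,t')$ or $(t+t',t')$. The $y_i$ form a basis of $\Lambda$, and the zero set of $\mathcal Q_0$ is a pentagon of coordinate lines. So $A$ determines the set of $\pm y_i$.

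Two adjacent divisors meet in a copy of $B$. There $y_i,y_{i+1}$ restrict to the coordinates of $-w$ in the basis $u_i,u_{i+1}$. Up to sign, these ten coordinates are $\alpha$ four times, $\beta$ four times and $\alpha-\beta$ twice. So the number of ordered pairs $i\ne j$ with $y_i^3y_j\ne0$ is $2$ in the first case and $4$ in the second.

**R** (IDs 56, 51, 89). The quadrics are those of the pentagon together with $y(y-x)$. The twist is $w=-c\otimes x+v\otimes y$ with $v=0,e_1,c$. Hence $\nu_0=\varphi(c)+\varphi(v-c)=8,7,5$.

### 3.2. Paths: E, I

Here the relations include $ps,ss',s'q$, where $p+q=x$ and $s-s'=\gamma-q$. Lemma 3(b) gives all the values of $\nu$.

**E** (IDs 127, 128, 24). The other relations are $x^3p,x^3q$, and $\gamma=ax$ with $a=1,2,3$. The numbers $\nu_\Bbbk=|\{0,1,a\}|$ over $\mathbb Q$ and $\mathbb F_3$ determine $a$.

**I.** Three members (IDs 59, 115, 47) have the further relations $y(y-x),x^2p,x^2q$, with $\gamma=x,\ y,\ x+y$. They have $\nu_0=4,4,5$. The first two are separated by the rank of $\Lambda_0=\langle x,q,s,\gamma\rangle$.

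The other twelve have the further relations $t^2,bb'p,bb'q$, with $\gamma=ax+kt$ and $a\in\{1,2\}$. Define $n$ by $bb'=x(x-nt)$ modulo $t^2$.

| $k$ | $b,b'$ | $n$ | ID, $a=1$ | ID, $a=2$ |
|---|---|---|---|---|
| $0$ | $x,\ x$ | $0$ | 126 | 37 |
| $0$ | $x,\ x-t$ | $1$ | 104 | 34 |
| $\pm1$ | $x,\ x$ | $0$ | 111, 116 | 29, 39 |
| $a-1$ | $x+t,\ x+t$ | $-2$ | 94 | 38 |
| $a$ | $x+t,\ x+t$ | $-2$ | 93 | 33 |

The two signs in the third row are related by $t\mapsto-t$, so assume $k\ge0$. We have $\nu_0=a+1\le3$ and $\Lambda/\Lambda_0\cong\mathbb Z/k\mathbb Z$. Thus $A$ determines $a$ and $k$. It remains to recover $|n|$ when $k=0$ or $1$.

Let $k=0$. Modulo $x$, the three path quadrics span all quadratic monomials in $q,s$. So $1,q,s$ generate $A_0$ as a $\mathbb Z[x]$-module. The cubics give $x^3=nx^2t$ and $x^2q=nxtq$. Hence $x^4=x^3q=0$ and $x^3s=n$. The degree-four part of $A_0$ is therefore $n\mathbb Z$.

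Let $k=1$. Then Lemma 3(c) recovers $\{\pm s,\pm s'\}$ from $\mathcal Q_0$, and (1) gives
$$s^4=(a-1)^2\big((a-1)n+3\big),\qquad s'^4=-a^2(an+3).$$
Both are divisible by $3$ if $n=0$. The second is not if $n=-2$.

### 3.3. Towers of projective spaces: B, C, D, L

**B.** Four members have relations $x^4,\ y(y-ax)$ with $0\le a\le3$. Here $\nu_\Bbbk=|\{0,a\}|$, and these numbers determine $a$. The fifth has relations $t^2,\ x^3(x-t)$ and $\nu_0=1$. It differs from $\mathbb P^3\times\mathbb P^1$ because $x^4=1$.

**C.** The relations are $x^3,\ y^2(y-ax)$ with $a=0,1,2$, or $x^3,\ y(y-x)^2$. The last is sign equivalent to the case $a=1$ by $y\mapsto x-y$. Over $\Bbbk$, the cube $(y+\lambda x)^3$ is a relation exactly when $3\lambda=-a$ and $3\lambda^2=0$. So two independent classes have cube zero exactly when $a=0$ in $\Bbbk$. This determines $a$.

**D.** There are three subfamilies, separated by $\nu_0$.

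*Eight members with $\nu_0=2$.* The relations are
$$t^2,\quad x^2(x-nt),\quad ss',\qquad s-s'=ax+kt,$$
with $a\in\{1,2\}$ and $(n,k)=(0,0),(1,0),(0,\pm1)$. The sign of $k$ is changed by negating $t$. We have $\nu_2=3-a$. Up to scale, $ss'$ is the only quadric of rank two in $\mathcal Q$, so $A$ determines $\{\pm s,\pm s'\}$. By (1), $|s^4|=|s'^4|=a^2|an+3k|$. This separates the three cases.

*Five members with $\nu_0\ge3$.* The relations are $x^3,\ y(y-ax),\ z(z-\gamma)$, with
$$(a,\gamma)=(2,y),\ (1,y),\ (1,x),\ (1,x+y),\ (1,x-y).$$
The last is sign equivalent to the second by $y\mapsto x-y$. The zeros are $x=1$, $y\in\{0,a\}$, $z\in\{0,\gamma\}$. So the first four have $(\nu_0,\nu_2)=(3,1),(3,3),(4,4),(4,3)$.

*Six members with $\nu_0=1$.* The relations are $t^2,\ y(y-\epsilon t),\ z(z-\alpha)(z-\beta)$. For $\epsilon=0$, $(\alpha,\beta)$ is $(0,0),(t,0),(t,y)$ or $(t+y,0)$. For $\epsilon=1$, it is $(0,0)$ or $(y,0)$.

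The unique zero determines $\langle t,y\rangle$. This generates the ring of the base surface, whose parity gives $\epsilon$. The generator $z$ is determined up to $z\mapsto\pm z+\ell$ with $\ell\in\langle t,y\rangle$. Put $c_1=\alpha+\beta$ and $c_2=\alpha\beta$. Such substitutions in the cubic preserve the condition $3\mid c_1$, which detects $(0,0)$. They also preserve $|c_1^2-3c_2|$, which is $0,1,2$ in the other three cases with $\epsilon=0$.

**L.** Here we use square-zero classes, the usual tool for Bott manifolds. One member, the chain, has relations $x^2,y(y-x),z(z-y),u(u-z)$. The other twelve have relations $x^2,y^2,z(z-\beta),u(u-\gamma)$, with $(\beta,\gamma)$ as in the table below. Each sign $\pm$ is changed by negating $y$ or $z$.

When a generator $u$ with $u^2=\gamma u$ is adjoined, we have $(\lambda u+\ell)^2=\lambda u(\lambda\gamma+2\ell)+\ell^2$. So each stage adds one line of square-zero classes, through $2u-\gamma$, if $\gamma^2=0$, and none otherwise. Let $\sigma$ count the primitive square-zero classes up to sign, and let $\bar\sigma$ count their residues modulo $2$.

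| $(\beta,\gamma)$ | $\sigma,\bar\sigma$ |
|---|---|
| $(0,0)$ | 4, 4 |
| $(0,x)$ | 4, 3 |
| $(x,y)$ | 4, 2 |
| $(0,x\pm y)$ and $(0,x+y\pm z)$ | 3, 3 |
| $(x,z)$ and $(x,z\pm y)$ | 3, 2 |
| $(x+y,z)$ and $(x-y,z+y)$ | 2, 2 |
| the chain | 2, 1 |

Three ties remain, and $u^4=u\gamma^3$ breaks them. In each of the first two, the left member has a factor $\mathbb P^1$, while the right member has $|u^4|=6$ or $3$. In the third, $u^4=2$ on the left and $u^4=1$ on the right. Since $x^4=y^4=z^4=0$, all fourth powers on the left are even.

### 3.4. The remaining fifteen: G, J, Z, M

**G.** The relations are $ss',\ x^2s,\ x^2p,\ yy'p,\ yy's'$, with $s'=s-\gamma$. The unique quadric determines $\{\pm s,\pm s'\}$. On the divisor $s$ we have $s=\gamma$, $x^2=yy'p=0$ and $xy^2=1$. On the divisor $s'$ we have $s=0$, $yy'=x^2p=0$ and $x^2y=1$. These give the last two columns.

| ID | $\gamma$ | $p$ | $y'$ | $s^4$ | $s'^4$ |
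|---|---|---|---|---|---|
| 40 | $2x-y$ | $x-s$ | $y$ | 5 | 12 |
| 41 | $2x+y$ | $x+y$ | $y$ | 5 | −4 |
| 60 | $x-y$ | $x-s$ | $y-x$ | 2 | 1 |
| 137 | $x-y$ | $x-s$ | $y$ | 3 | 3 |
| 64 | $-y$ | $x+y$ | $y$ | 1 | 0 |
| 69 | $-y$ | $x-s$ | $y$ | 1 | 0 |

In the last two rows, $s'$ is singled out by $s'^4=0$. For ID 64, $s'x^3=-1$. For ID 69, the divisor $s'$ is $\mathbb P^2\times\mathbb P^1$, so every $s'\ell^3$ is divisible by $3$.

**J.** The relations are $ps,ss',s'q$ and $x^2p,x^2q,x^2s,y^2p,y^2q,y^2s'$. Here $p+q=x+y$ and $s-s'=\gamma-q$, with $\gamma=2x+y$ (ID 36) or $\gamma=x$ (ID 65). Lemma 3(c) recovers $\{\pm s,\pm s'\}$. In the first case $s$ restricts to $x$ on its divisor, so $s^4=0$. In the second, $s$ and $s'$ restrict to $-y$ and $-x$ on their divisors, and (1) gives $s^4=s'^4=1$.

**Z.** The relations are $yy',zz'$ and $pqr,pqu,pry,qrz,py'u,qz'u,y'z'u,ryz$. Here
$$y'=y-x,\quad z'=z-x,\quad p=u-z',\quad q=u-y',$$
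and $r=x$ (ID 53) or $r=x+u$ (ID 55).

The quadrics determine the space of variables $\langle x,y,z\rangle$ and four zeros in its projective plane. Modulo the quadrics, the quartics in these variables have the basis
$$x^2yz,\quad x^2y'z',\quad x^2yz',\quad x^2y'z.$$
Each is nonzero at exactly one of the four points, so $A$ determines them up to scale and order.

For ID 53, $x^2yz=0$ in $A$. For ID 55, none vanishes. Indeed, the surfaces $yz$ and $y'z'$ are planes with hyperplane class $\pm x$, so $x^2=1$ on them. The other two are $\mathbb P^1\times\mathbb P^1$ with rulings $u$ and $x+u$, so $x^2=-2$ on them.

**M.** The relations are $a_ib_i$ and $x^2a_i$ for $i=1,2,3$, and $b_1b_2b_3$. The classes $x,b_1,b_2,b_3$ form a basis, and $a_i=b_i+\delta_i$.

| ID | $(\delta_1,\delta_2,\delta_3)$ | $\nu_0$ |
|---|---|---|
| 61 | $(x,\ x,\ x)$ | 8 |
| 50 | $(x,\ x,\ -x-b_1-b_2)$ | 6 |
| 57 | $(x,\ x,\ -b_1)$ | 6 |
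| 58 | $(x,\ -b_1,\ -b_2)$ | 4 |
| 110 | $(x-b_3,\ -b_1,\ -b_2)$ | 4 |

In the first three rows the zeros are $x=1$, $b_i\in\{0,-\delta_i\}$. In the last two, the quadrics are $a_1b_1,\ b_2(b_2-b_1),\ b_3(b_3-b_2)$. Their zeros are the four coordinate points for the basis $a_1,a_2,a_3,b_3$. So $A$ determines this basis up to signs and order.

For ID 58, these four classes restrict to $x,-b_1,-b_2,b_2$ on their divisors, and their fourth powers are $0,0,1,0$. For ID 110, on the divisor $a_1$ we have $x^2=b_2^2=0$ and $b_3^2=b_2b_3$, so $a_1^4=a_1(x-b_3)^3=3$.

This proves Proposition 4. ∎

## 4. Other dimensions

### Dimension at most three

If $X$ and $X'$ have isomorphic rings, so do their products with $(\mathbb P^1)^{4-d}$. These products are not in family M, so they are sign equivalent.

A factor $\mathbb P^1$ can be cancelled from a sign equivalence. It gives a primitive pair $\{i,j\}$, disjoint from all other primitive collections, such that $x_i=\pm x_j$ spans a complement to the span of the other weights. Sign equivalences preserve such pairs. Any two such pairs of one manifold are interchanged by a self-equivalence. We may therefore assume that the equivalence matches the given factors, and delete them. Thus $X$ and $X'$ are sign equivalent, and Lemma 1 applies.

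### Large Picard number

For products of toric curves and surfaces, a result related to the next lemma is due to Hatanaka [Ha].

**Lemma 5.** *Any two decompositions of $A$ as a tensor product of graded subrings have a common refinement. Hence the indecomposable factors are unique, and tensor factors can be cancelled.*

*Proof.* Let $V(\ell)=\ell^d$, a polynomial on $\Lambda$. Let $\operatorname{Sym}\Lambda$ act on polynomials by directional derivatives. Poincaré duality gives $A=\operatorname{Sym}\Lambda/\operatorname{Ann}V$. In particular, $V$ is constant in no direction. Moreover, tensor decompositions of $A$ correspond to splittings $\Lambda=\bigoplus\Lambda_i$ for which $V=\prod V_i$, with $V_i$ a rational polynomial on $\Lambda_i$.

Let $V=\prod V_j'$ come from a second splitting. The $V_i$ are pairwise coprime, as are the $V_j'$. So $V$ is a constant times the product of the $V_{ij}=\gcd(V_i,V_j')$.

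A divisor of a polynomial involves only the variables of that polynomial. Hence $V_{ij}$ is a polynomial in linear forms from $\Lambda_i^*\cap(\Lambda_j')^*$. Since $V$ is constant in no direction, these intersections span $\Lambda^*\otimes\mathbb Q$. The two families of projections therefore commute. So $\Lambda=\bigoplus(\Lambda_i\cap\Lambda_j')$, and the $V_{ij}$ give the refinement. ∎

Now let $d\ge5$. Write $X=Y\times S_3^k$ and $X'=Y'\times S_3^{k'}$ as in input 2, with $k\le k'$.

If $k=k'$, then $H^*(Y)\cong H^*(Y')$ by Lemma 5. Either $\dim Y\le4$ and the theorem for $d\le4$ applies, or $Y=Y'$. The exceptional pair does not occur, since a four-dimensional $Y$ here has $\rho\ge6$.

If $k<k'$, then $Y$ is $Y_0\times S_2$ or $Y_0\times Y_0$, and $H^*(S_3)$ is a tensor factor of $H^*(Y)$. This factor is indecomposable, because its quadratic form has rank four and so is irreducible. It is too large to be a factor of $H^*(S_2)$. Hence it is a factor of $H^*(Y_0)$, and comparing Betti numbers gives $H^*(Y_0)\cong H^*(S_3\times\mathbb P^1)$. But $Y_0\times\mathbb P^1$ and $S_3\times\mathbb P^1\times\mathbb P^1$ have twists of ranks $1$ and $0$. This contradicts §3.1.

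The main theorem of [HKM] is now proved.

## 5. The exceptional pair

We finish by reproving Choi's theorem that $X_{50}$ and $X_{57}$ are diffeomorphic. Write unit quaternions as $g_i=z_i+w_i\mathbf j$, and put $f(g)=\sum_{i=1}^3|w_i|^2$. For $0<\varepsilon<1$ let
$$Z=\{(\xi,g)\in\mathbb C^2\times(S^3)^3: f(g)=|\xi|^2+\varepsilon\}.$$
The squared moduli range over a generic bounded hyperplane section of $\mathbb R_{\ge0}^2\times[0,1]^3$, which is a simple polytope. The minimal sets of coordinates that cannot vanish together are $\{z_i,w_i\}$, $\{\xi_1,\xi_2,z_i\}$ and $\{w_1,w_2,w_3\}$. By the proof of Lemma 1, $X_{50}=Z/T$, where $\xi,z_i,w_i$ have the weights $x,a_i,b_i$ of ID 50.

Set $\Phi(g)=(g_1g_2^{-1},\,g_2^{-1},\,g_3)$. We have
$$g_2^{-1}=\bar z_2-w_2\mathbf j,\qquad g_1g_2^{-1}=(z_1\bar z_2+w_1\bar w_2)+(w_1z_2-z_1w_2)\mathbf j.$$
Since $a_1-b_1=a_2-b_2$, the coordinates of $\Phi(g)$ have weights
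$$(a_i',b_i')=(a_1-a_2,\ b_1+a_2),\quad(-a_2,\ b_2),\quad(a_3,\ b_3).$$
Put $x'=-a_2-b_2$. Then $x',b_1',b_2',b_3'$ is a basis of $\Lambda$, and the differences $a_i'-b_i'$ are $x',x',-b_1'$. These are the weights of ID 57.

To change the weight of $\xi$ from $x=a_2-b_2$ to $x'$, choose a smooth path $C:[0,1]\to SO(4)$ that is the identity near $0$ and complex conjugation of $\mathbb C^2$ near $1$. With $\alpha=z_2/|z_2|$ and $\beta=w_2/|w_2|$, define
$$R(g_2)\xi=\bar\alpha\bar\beta\;C(|w_2|^2)(\bar\alpha\beta\,\xi).$$
This equals $\bar\alpha^2\xi$ near $w_2=0$ and $\bar\beta^2\bar\xi$ near $z_2=0$. So $R$ extends smoothly to a map $S^3\to SO(4)$. The vector $\bar\alpha\beta\xi$ is invariant, so $R(g_2)\xi$ has weight $x'$.

Thus $(\xi,g)\mapsto(R(g_2)\xi,\Phi(g))$ is a diffeomorphism of $\mathbb C^2\times(S^3)^3$ that preserves $|\xi|$ and carries the action for ID 50 to the action for ID 57. Using the action for ID 50 in both quotients, we get
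$$X_{50}\cong\{f=|\xi|^2+\varepsilon\}/T,\qquad X_{57}\cong\{f\circ\Phi=|\xi|^2+\varepsilon\}/T.$$

The map $\Phi$ preserves the torus $\{w_1=w_2=w_3=0\}$. So for $0\le\tau\le1$, the invariant function $f_\tau=(1-\tau)f+\tau f\circ\Phi$ is nonnegative, vanishes exactly on this torus, and has positive definite normal Hessian there. By compactness, a sufficiently small $\varepsilon>0$ is a regular value of every $f_\tau$.

The quotients $\{f_\tau=|\xi|^2+\varepsilon\}/T$ then form a smooth family of closed manifolds. Indeed, the equivariant form of Ehresmann's theorem shows that the compact hypersurfaces $\{f_\tau=|\xi|^2+\varepsilon\}$ are all $T$-equivariantly diffeomorphic to $Z$. Hence $X_{50}\cong X_{57}$, and the Theorem is proved. ∎
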